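\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\begin{document}
\title{ON THE MODE-REGULARIZED PATH INTEGRAL FOR A POINT PARTICLE
MINIMALLY COUPLED TO A SINGULAR GAUGE FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Euclidean path integral with a cutoff on the Fourier modes
converges to the propagator of $H=\frac12(p-A)^2+V$ for {\em every} locally
square integrable $A$ and every locally integrable $V$ which is bounded
below. The fields may be matrices, so Yang--Mills backgrounds are included.
The result is non-perturbative, holds at all times and extends to traces. No
derivative of $A$ is used and no counterterm appears. The proof connects the
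mode cutoff to time slicing by repeatedly doubling the number of slices and
halving the number of modes per slice. Time reversal makes the errors of
different slices add in quadrature, and the errors of successive steps are
bounded by a geometric series. Examples show that neither integrability
exponent can be lowered and that the lower bound on $V$ cannot be dropped.
For electromagnetism we also find the exact order of the error in the
coupling term.
\end{abstract}

\section{Introduction.}

There are two standard ways to reduce a path integral to an ordinary
integral. One may cut the time interval into slices, or one may expand the
path in Fourier modes and keep finitely many of them \cite{FH}. Slicing is
tied to the Hamiltonian by the semigroup law. The mode cutoff has no such
tie, because every mode extends over the whole interval and the truncated
path is not a Markov process. Its agreement with the operator formalism
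needs a separate proof.

Skenderis and van Nieuwenhuizen \cite{SvN} treated a particle in a regular
electromagnetic field. They showed that the Feynman graphs of the
time-discretized integral converge to those of the mode expansion with the
classical action. The perturbative comparison was later carried over to
curved space, where counterterms arise \cite{dB,BSvN}. Beyond perturbation
theory, the strongest result we know is that the Fourier partial sums of
Brownian motion converge as rough paths (Friz and Victoir \cite{FV}; see
also \cite{CV}). Together with Lyons' continuity theorem \cite{Ly}, this
gives convergence of the mode cutoff, abelian or not, when the gauge field
has a H\"older continuous derivative. Analytic abelian fields in real time
are studied in \cite{ACM}, and purely scalar potentials in \cite{DCF,Pr}.

The Wiener integral itself requires much less. The Feynman--Kac--It\^o
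formula holds for abelian fields which are only locally square integrable
\cite{Si,BHL,Ma}, and for smooth non-abelian fields with singular potentials
\cite{Gu}. We know of no earlier proof that the mode cutoff converges for
general non-differentiable gauge fields, even in electromagnetism. Here we
prove convergence for all locally square integrable fields, abelian or not.

We put $\hbar=e/c=1$ and consider, on $L^2(\R^n;\mathbb C^d)$,
\begin{equation}
H=\frac12\sum_{j=1}^n\big(p_j-A_j(x)\big)^2+V(x),
\end{equation}
where $A_j$ and $V$ are Hermitian $d\times d$ matrices with
\begin{equation}\label{hyp}
A\in L^2_{\rm loc},\qquad V\in L^1_{\rm loc},\qquad V\ge-{\rm const}.
\end{equation}
Given the lower bound, these are exactly the conditions under which every
test function has finite energy. The paths from $x$ to $y$ are
\begin{equation}\label{paths}
\gamma(t)=x+\frac tT(y-x)+\sum_{k=1}^{N-1}v^k\sin\frac{k\pi t}{T}.
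\end{equation}
With the measure of \cite{SvN}, the regularized propagator is
\begin{align}
K_N(x,y)&=(2\pi T)^{-n/2}\int\prod_{j=1}^n\prod_{k=1}^{N-1}
\Big(\frac{\pi k^2}{4T}\Big)^{1/2}dv^k_j\;
e^{-\frac12\int_0^T\dot\gamma^2dt}\,\E[\gamma],\label{KN}\\
\E[\gamma]&=\mathcal P\exp\int_0^T\big(-iA_j(\gamma)\dot\gamma^j-V(\gamma)\big)dt,
\end{align}
where $\mathcal P$ puts later times to the right. By Fubini's theorem,
$K_N(x,x+u)$ is defined for each $u$ and almost every $x$. We write $|\cdot|$
for the Hilbert--Schmidt norm of a matrix.

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{hyp}) and let $T>0$. The
operator $e^{-TH}$ has a kernel $K=K_T$, which we fix on each set $y-x=u$ by
the composition law $K_T(x,y)=\int K_{T/2}(x,z)K_{T/2}(z,y)dz$. For every
bounded Borel set $B$,
\begin{equation}\label{main}
\lim_{N\to\infty}\;\sup_{u\in\R^n}\int_B\big|K_N(x,x+u)-K(x,x+u)\big|\,dx=0 .
\end{equation}
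The operators $K_N$ converge strongly to $e^{-TH}$. For every bounded real
function $\chi$ of compact support,
\begin{equation}\label{trace}
\lim_{N\to\infty}\int\chi(x)^2\tr K_N(x,x)\,dx=\Tr\big(\chi e^{-TH}\chi\big).
\end{equation}
One may take $\chi=1$ if $\int e^{-TV_{\min}}dx<\infty$, where $V_{\min}(x)$
is the least eigenvalue of $V(x)$.}
\medskip

An integral over $x$ in (\ref{main}) is natural, since the fields are
themselves defined only almost everywhere.

The truncated path is close to the Brownian path, but this does not help
directly, since $A$ may be completely different at neighbouring points. We
use instead a family of intermediate regularizations, with $2^r$ slices and
about $N/2^r$ modes in each slice. For $r=0$ this is the mode cutoff. For
$2^r\approx N$ it is time slicing, with exact Wilson lines along the edges
of a polygon. The main step is to show that going from $r$ to $r+1$ changes
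the Wilson line by a negative power of the number of modes {\em per slice}.
The constant involves only the $L^2$ norm of $A$ and does not depend on the
number of slices.

Three ingredients have known antecedents. The spectral argument in section 3
is a matrix version of Ball's Markov type inequality \cite{Ba}, and is
related to the Lyons--Zheng decomposition \cite{LZ}. Fourier analysis of
stochastic line integrals is used in the theory of stochastic currents
\cite{FGR}. The dyadic treatment of ordered products follows the pattern of
Young integration and rough paths \cite{Ly}.

Section 2 defines $H$ and shows that it depends continuously on the fields.
Section 3 introduces the intermediate regularizations and reduces their
comparison to a single slice, which is estimated in section 4. In section 5
we take the limit and prove the theorem. Section 6 contains three examples
on the rate of convergence and on the sharpness of (\ref{hyp}).

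\section{The Hamiltonian for singular fields.}

Adding a constant to $V$ multiplies $K_N$ and $K$ by the same factor, so in
the proof we take $V\ge0$. Let $\nabla_j=\partial_j-iA_j$, acting in the sense
of distributions. Then $H$ is the self-adjoint operator of the form
\begin{equation}
q(\psi)=\frac12\sum_j\|\nabla_j\psi\|^2+\|V^{1/2}\psi\|^2 ,
\end{equation}
defined on all $\psi\in L^2$ for which it is finite. We shall show that
\begin{equation}\label{cont}
A^k\to A\ \text{in }L^2_{\rm loc},\quad 0\le V^k\to V\ \text{in }L^1_{\rm loc}
\quad\Longrightarrow\quad e^{-TH^k}\to e^{-TH}\ \text{strongly}.
\end{equation}
For $d=1$ the argument is that of \cite{Si,LS}. We repeat it to check that
it applies to matrices. By Mosco's theorem \cite{Mo}, two properties suffice:
\begin{itemize}
\item[(a)] $q(\psi)\le\liminf q^k(\psi^k)$ whenever $\psi^k\to\psi$ weakly in $L^2$;
\item[(b)] each $\psi$ is the strong limit of some $\psi^k$ with
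$\limsup q^k(\psi^k)\le q(\psi)$.
\end{itemize}
The inequality $\|X^{1/2}-Y^{1/2}\|_{\rm op}^2\le\|X-Y\|_{\rm op}$ for positive
matrices gives $(V^k)^{1/2}\to V^{1/2}$ in $L^2_{\rm loc}$. In case (a),
$\nabla^k_j\psi^k$ and $(V^k)^{1/2}\psi^k$ therefore converge as distributions
to $\nabla_j\psi$ and $V^{1/2}\psi$, and (a) follows from the weak lower
semicontinuity of the norm. The same argument shows that $q$ is closed.

Since $q^k\to q$ on $C_c^\infty$, (b) follows once $C_c^\infty$ is known to be
dense in the form domain. Smooth cutoffs reduce this to $\psi$ of compact
support. Such a $\psi$ lies in $W^{1,1}$. Put
$\theta=(1+\epsilon|\psi|^2)^{-1/2}$. Because $A_j$ is Hermitian, the chain
rule gives
\begin{equation}
\nabla_j(\theta\psi)=\theta\nabla_j\psi
-\epsilon\theta^3\,{\rm Re}(\psi^\dagger\nabla_j\psi)\,\psi .
\end{equation}
This is bounded by $2|\nabla_j\psi|$ and tends to $\nabla_j\psi$ pointwise as
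$\epsilon\to0$. Hence we may take $\psi$ bounded, and then $\psi\in H^1$. Its
mollifications converge in $H^1$ and boundedly almost everywhere, so they
converge in the form norm. This proves (\ref{cont}).

We also use two classical facts about {\em smooth periodic} fields. Let $X$
be Brownian motion started at $x$, and denote averages by $\langle\ \rangle$.
Let $U$ solve the Stratonovich equation $dU=-iUA_j(X)\circ dX^j$, $U(0)=1$,
and put
\begin{equation}\label{Theta}
\E=\Theta(T)U(T),\qquad \dot\Theta=-\Theta\,UV(X)U^{-1},\qquad\Theta(0)=1 .
\end{equation}
The first fact is the covariant Feynman--Kac formula \cite{Gu},
\begin{equation}\label{FK}
(e^{-TH}\psi)(x)=\av{\E\,\psi(X(T))}.
\end{equation}
The second is the Wong--Zakai theorem \cite[Theorem VI.7.2]{IW}: the Wilson
lines along the dyadic polygonal approximations of $X$ converge to $U$ in
mean square, uniformly on $[0,T]$.

Formula (\ref{Theta}) also holds for $\E[\gamma]$, with $U$ the ordinary
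Wilson line $\mathcal P\exp(-i\int A_j d\gamma^j)$. The matrix $U$ is unitary
and $\Theta$ is a contraction. So the operator norm of the matrix $K_N(x,y)$
is at most the free kernel $\Gamma_T(y-x)=(2\pi T)^{-n/2}e^{-(y-x)^2/2T}$.

\section{Interpolation between modes and time slices.}

Until section 5.2 the fields are periodic, that is, functions on
$\TT=\R^n/L\mathbb Z^n$, and $\|A\|_2^2=\int_\TT\sum_j|A_j|^2$. Let $\nu$ be
Wiener measure with the starting point integrated over $\TT$, and let
$\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. Modulo lattice translations, $\nu$
is stationary and invariant under time reversal. For matrix-valued processes
we put
\begin{equation}
\dist(U,U')=\sup_{0\le t\le T}\|U(t)-U'(t)\|_\nu .
\end{equation}
Constants $C,c$ depend only on $n$ and $d$ unless stated otherwise.

Divide $[0,T]$ into $2^r$ slices of length $\tau=2^{-r}T$. In each slice
replace $X$ by its chord plus the first $m-1$ sine modes of the remainder.
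Call the resulting path $X^{r,m}$, and its Wilson line up to time $t$,
$U^{r,m}(t)$. Thus $X^{r,1}$ is a polygon. The measure in (\ref{KN}) is
$\Gamma_T(y-x)$ times the law of $X^{0,N}$ given $X(T)=y$.

By a {\em rule} we mean a family of unitary matrices $G(s)$, $0\le s\le\tau$,
which depends on the path in one slice modulo lattice translations, and for
which reversing that path inverts $G(\tau)$. A rule defines the process
$U(t)=G_1(\tau)\cdots G_k(\tau)G_{k+1}(t-k\tau)$ for $k\tau\le t\le(k+1)\tau$,
where the index labels the slice. Both $U^{r,m}$ and $U^{r+1,m}$ come from
rules on slices of length $\tau$. We shall show that any two rules satisfy
\begin{equation}\label{refl}
\dist(U,U')\le\sqrt{T/\tau}\;\|G(\tau)-G'(\tau)\|_\nu+\sup_s\|G(s)-G'(s)\|_\nu .
\end{equation}
The triangle inequality alone would give $T/\tau$ in place of its square root.

Write $G$ for $G(\tau)$. On square integrable matrix functions on $\TT$ define
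\begin{equation}
(R\Psi)(x)=\av{G\,\Psi(X(\tau))\,G'^\dagger}.
\end{equation}
This is a contraction. Reversing the path gives
\begin{equation}
(\Phi,R\Psi)=\int d\nu\,\tr\big[\Phi(X(\tau))^\dagger G^\dagger\Psi(X(0))G'\big]
=(R\Phi,\Psi),
\end{equation}
so $R$ is self-adjoint. Let $\mathbf 1$ be the constant unit matrix. By the
Markov property, the spectral theorem and the inequality $1-z^k\le k(1-z)$
on $[-1,1]$,
\begin{align}
\|G_1\cdots G_k-G'_1\cdots G'_k\|_\nu^2&=2\big(\mathbf 1,(1-R^k)\mathbf 1\big)\nonumber\\
&\le2k\big(\mathbf 1,(1-R)\mathbf 1\big)=k\|G-G'\|_\nu^2 .
\end{align}
The last, incomplete slice adds the second term in (\ref{refl}). This proves
(\ref{refl}).

As a first application, take the same path $\gamma=X^{r,m}$ and two fields.
Duhamel's formula gives $|G(s)-G'(s)|\le\int|A-A'|(\gamma)|\dot\gamma|dt$. In
one slice $\langle\int\dot\gamma^2dt\rangle=nm$, so the square of the norm of
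the right-hand side is at most $nm\tau\|A-A'\|_2^2$. Hence
\begin{equation}\label{lip}
\dist\big(U^{r,m}[A],U^{r,m}[A']\big)\le2\sqrt{nmT}\,\|A-A'\|_2 .
\end{equation}
This is uniform in the number of slices, but not in the number of modes. The
next section allows us to trade modes for slices.

\section{The effect of halving one slice.}

Let $m\ge2$ and $m'=\lfloor m/2\rfloor$. On a slice of length $\tau$, let
$\gamma$ be the approximation with $m-1$ sine modes. Let $\gamma'$ be the one
with $m'-1$ sine modes on each half. Call their Wilson lines $G$ and $G'$, and
let $\langle\ \rangle_u$ be the average given $X(\tau)-X(0)=u$. We will prove
that
\begin{equation}\label{half}
\int_\TT dx\,\av{\sup_{s\le\tau}|G(s)-G'(s)|^2}_u
\le C\,m^{-1/7}\,\tau\Big(1+\frac{u^2}{\tau}\Big)^2\|A\|_2^2 .
\end{equation}
Since $C$ does not depend on $L$, Brownian scaling reduces this to $\tau=1$.
For $m$ below any fixed $m_0$, (\ref{half}) follows as in (\ref{lip}) from
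$|G(s)-1|\le\int|A(\gamma)||\dot\gamma|dt$ and its analogue for $G'$. We may
therefore take $m$ large. We put $\ell=\log m$, drop the subscript $u$, and
write $\|\cdot\|$ for the norm of $L^2(0,1)$.

\subsection{The two cutoffs.}

Let $e_0=1$, $e_l=\sqrt2\cos l\pi t$ and $\sigma(t)={\rm sgn}(\frac12-t)$. Let
$P$ project on the $e_l$ with $l<m$, let $P'$ project on the $e_{2k}$ and
$\sigma e_{2k}$ with $k<m'$, and let $P_0$ project on $e_0$. Put
\begin{equation}
\Pi=P-P_0,\qquad\Pi'=P'-P_0,\qquad D=P-P' .
\end{equation}
If the Brownian bridge is built from a white noise $\dot W$, then
\begin{equation}\label{vel}
\dot\gamma=u+\Pi\dot W,\qquad\dot\gamma'=u+\Pi'\dot W .
\end{equation}
Each component of $\gamma(t)-\gamma'(t)$ thus has variance $\|F(t)\|^2$, where
$F(t)=D1_{[0,t]}$.

We first show that the two projections are close:
\begin{equation}\label{HS}
\|D\|_{\rm HS}^2\le C\ell,\qquad\int_0^1\|F(t)\|^2dt\le C\ell m^{-2}.
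\end{equation}
For even $l$ we have $De_l=0$, except that $\|De_{m-1}\|=1$ when $m$ is odd.
For odd $l$, the function $e_l$ is odd about $t=\frac12$. The $\sigma e_{2k}$,
$k\ge0$, are an orthonormal basis of such functions, and direct integration
gives
\begin{equation}
|(e_l,\sigma e_{2k})|\le\frac{4l}{\pi|l^2-4k^2|}.
\end{equation}
We sum the squares over $k\ge m'$ if $l<m$, and over $k<m'$ if $l\ge m$. For
all $l$ this yields
\begin{equation}
\|De_l\|^2\le C\times
\begin{cases}
l^2m^{-2}(m-l)^{-1},& l<m,\\
\min\{(l-m+1)^{-1},\,m(l-m+1)^{-2}\},& l\ge m .
\end{cases}
\end{equation}
The sum over $l$ gives the first bound in (\ref{HS}). The second follows from
$\int\|F\|^2dt=\sum_{l\ge1}\|De_l\|^2/(l\pi)^2$, which is obtained by
expanding $1_{[0,t]}$ in the $e_l$.

Let $M$ be the least integer with $2^M\ge m^{3/2}$, so that $M\le C\ell$. Let
$\mathcal D_k$ be the set of dyadic intervals of length $2^{-k}$. Only
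$1\le k\le M$ will occur, so each interval lies in one half of $[0,1]$. For
$t\in J\in\mathcal D_k$ we have
$\|F(t)\|^2\le2^k\int_J\|F\|^2+2\int_J\|F\|\|\dot F\|$. Moreover
$\int\|\dot F\|^2dt=\|D\|_{\rm HS}^2$. By (\ref{HS}), therefore,
\begin{equation}\label{grid}
\sum_{[a,b]\in\mathcal D_k}\big(\|F(a)\|^2+\|F(b)\|^2\big)
\le C\ell\,(2^km^{-2}+m^{-1})\le C\ell m^{-1/2}.
\end{equation}

Next we show that, for an interval $I$ inside one half,
\begin{equation}\label{nondeg}
\|\Pi1_I\|^2,\ \|\Pi'1_I\|^2\ \ge\ c\min(|I|,m|I|^2).
\end{equation}
The projection $P$ dominates the Fej\'er operator with kernel
$\sum_{l<m}(1-l/m)e_l(s)e_l(t)$. This kernel is non-negative, and it is at
least $2m/\pi^2$ for $|s-t|\le1/m$. Hence
$\|P1_I\|^2\ge2\pi^{-2}\min(|I|,m|I|^2)$. Rescaling a half gives the same
bound for $P'$ with constant $\pi^{-2}$. The Fourier coefficients of $1_I$
also show that both squared norms are at least $|I|-C/m$. It remains to
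subtract $\|P_01_I\|^2=|I|^2$. We use the first bound for $|I|\le1/(2\pi^2)$
and the second for $1/(2\pi^2)\le|I|\le\frac12$. For large $m$ this gives
(\ref{nondeg}).

\subsection{Terms linear in the gauge field.}

For an interval $J$ and a wave vector $p$, put
\begin{equation}
Y_J=-i\int_JA_j(\gamma)\dot\gamma^jdt,\qquad
Z_J(p)=\int_Je^{ip\cdot(\gamma(t)-x)}\dot\gamma(t)\,dt ,
\end{equation}
and define $Y'_J$ and $Z'_J$ with $\gamma'$. Let $\kappa=(1+u^2)^2$. We shall
show that, uniformly in $p$ and in $1\le k\le M$,
\begin{align}
\sum_{J\in\mathcal D_k}\av{|Z_J|^2+|Z'_J|^2}&\le C\kappa,\label{Z1}\\
\sum_{J\in\mathcal D_k}\av{|Z_J-Z'_J|^2}&\le C\kappa\,\ell\,m^{-1/3}.\label{Z2}
\end{align}
Choose the first axis along $p$. Put $\lambda=|p|$ and
$\phi(t)=e^{i\lambda(\gamma_1(t)-x_1)}$, and define $\phi'$ likewise.

The first component of $Z_{[a,b]}$ is the increment between $a$ and $b$ of a
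1-Lipschitz function of $\gamma_1$. Its mean square is at most
$u^2|J|^2+|J|$. The mean square of its difference from the primed quantity is
at most $2\|F(a)\|^2+2\|F(b)\|^2$. By (\ref{grid}), this component obeys
(\ref{Z1}) and (\ref{Z2}).

For $j\ge2$, equation (\ref{vel}) gives
$Z_{J,j}=u_j\int_J\phi\,dt+\int(\Pi1_J\phi)\,dW_j$. Here $W_j$ is independent
of $\phi$ and $\phi'$. Consequently
$\langle|Z_{J,j}|^2\rangle\le(1+u^2)|J|$, and likewise for $Z'$, which proves
(\ref{Z1}). In the same way,
\begin{equation}
\sum_J\av{|Z_{J,j}-Z'_{J,j}|^2}\le(1+u^2)\,\Sigma,\qquad
\Sigma=\sum_J\av{\|P1_J\phi-P'1_J\phi'\|^2}.
\end{equation}

By (\ref{nondeg}), for $s,t\in J$ and $h=|t-s|$,
\begin{equation}
\big|\av{\phi(t)\overline{\phi(s)}}\big|\le e^{-c\lambda^2\min(h,mh^2)}.
\end{equation}
Schur's test then gives $\langle|\int_Jf\phi|^2\rangle\le\rho\int_J|f|^2$ for
every $f$, with $\rho=C(\lambda^{-2}+\lambda^{-1}m^{-1/2})$. Summing over an
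orthonormal basis, we obtain for every Hilbert--Schmidt operator $O$
\begin{equation}\label{schur}
\sum_J\av{\|O1_J\phi\|^2}\le\rho\,\|O\|_{\rm HS}^2 .
\end{equation}
The same holds for $\phi'$.

If $\lambda\ge m^{5/6}$, the two terms in $\Sigma$ are separately small.
Indeed, (\ref{schur}) with $O=P$ and $O=P'$ gives
$\Sigma\le4m\rho\le Cm^{-1/3}$.

If $\lambda\le m^{5/6}$, we use
\begin{equation}
\Sigma\le2\av{\|\phi-\phi'\|^2}+2\sum_J\av{\|D1_J\phi\|^2}.
\end{equation}
The first term is at most $2\lambda^2\int\|F\|^2dt\le C\ell m^{-1/3}$. For
$\lambda\ge m^{1/4}$, the second is at most $C\ell m^{-1/2}$ by (\ref{schur})
and (\ref{HS}). For $\lambda\le m^{1/4}$ we integrate by parts,
\begin{equation}
D1_{[a,b]}\phi=\phi(b)F(b)-\phi(a)F(a)-\int_a^b\dot\phi(t)F(t)\,dt .
\end{equation}
Since $\langle\|\dot\phi\|^2\rangle\le\lambda^2(u^2+m)$, equations (\ref{HS})
and (\ref{grid}) bound the second term by
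\begin{equation}
C\ell m^{-1/2}+C\lambda^2(u^2+m)\ell m^{-2}\le C(1+u^2)\ell m^{-1/2}.
\end{equation}
This proves (\ref{Z2}).

As a function of the starting point $x$, the matrix $Y_J$ has Fourier
coefficients $-i\hat A(p)\cdot Z_J(p)$. Parseval's identity therefore turns
(\ref{Z1}) and (\ref{Z2}) into the same bounds for $Y_J$ and $Y'_J$,
integrated over $x$, with an extra factor $\|A\|_2^2$. To collect them, let
$Y(t)=Y_{[0,t]}$ and define the norm
\begin{equation}\label{Q}
Q(Y)^2=\sum_{k=1}^M\sum_{J\in\mathcal D_k}|Y_J|^2+\sum_{J\in\mathcal D_M}w_J^2,
\qquad w_J=\int_J|\dot Y|dt .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\int_\TT dx\sum_{J\in\mathcal D_M}\av{w_J^2}\le2^{-M}(u^2+nm)\|A\|_2^2
\le C\kappa m^{-1/2}\|A\|_2^2 .
\end{equation}
The same bound holds for $Y'$, and hence for $Y-Y'$. With
$\Omega=Q(Y)^2+Q(Y')^2$ we have found
\begin{equation}\label{Qbounds}
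\int_\TT dx\,\av{\Omega}\le C\kappa\ell\,\|A\|_2^2,\qquad
\int_\TT dx\,\av{Q(Y-Y')^2}\le C\kappa\ell^2m^{-1/3}\|A\|_2^2 .
\end{equation}

\subsection{Path ordering.}

Let $Y,Y'$ be any absolutely continuous anti-Hermitian functions, and let
$\dot G=G\dot Y$ and $\dot G'=G'\dot Y'$ with $G(0)=G'(0)=1$. We will prove
the deterministic inequality
\begin{equation}\label{det}
\sup_{s\le1}|G(s)-G'(s)|\le CM(1+\Omega)^{1/2}\,Q(Y-Y').
\end{equation}
It requires no information on iterated integrals of $Y$. The price is the
factor $M$, which is only a logarithm.

All intervals $I,J$ below belong to $\mathcal D_1\cup\dots\cup\mathcal D_M$,
and $J_\pm$ are the two halves of $J$. Let $\omega(I)$ be the part of $\Omega$
which comes from intervals $J\subseteq I$. Let $\tilde\omega(I)$ be the
corresponding part of $Q(\tilde Y)^2$, where $\tilde Y=Y-Y'$. Write $1+g_J$
for the ordered exponential over $J$.

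For $J\in\mathcal D_M$, Duhamel's formula shows that $r_J=g_J-Y_J$ satisfies
\begin{equation}
|r_J|\le\tfrac12w_J^2,\qquad|r_J-r'_J|\le(w_J+w'_J)\tilde w_J ,
\end{equation}
where $\tilde w_J=\int_J|\dot Y-\dot Y'|dt$. It also shows that the two
ordered exponentials differ by at most $\tilde w_J$ on any subinterval of
$J$. For longer intervals, iterating
$g_J=g_{J_-}+g_{J_+}+g_{J_-}g_{J_+}$ gives
\begin{equation}\label{iter}
g_I=Y_I+\sum_{J\subseteq I,\ J\notin\mathcal D_M}g_{J_-}g_{J_+}
+\sum_{J\subseteq I,\ J\in\mathcal D_M}r_J .
\end{equation}

Call $I$ {\em small} if $M\omega(I)\le1/48$. Subintervals of small intervals
are small. For small $I$ we claim that
$S(I):=\sum_{J\subseteq I}|g_J|^2\le4\omega(I)$. Assume this for the proper
subintervals of $I$. Then (\ref{iter}) gives
$|g_J|\le|Y_J|+\frac52\omega(J)$ for all $J\subseteq I$. In each of the at
most $M$ generations, $\sum\omega(J)^2\le\omega(I)^2$. So
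\begin{equation}
S(I)\le2\omega(I)+\tfrac{25}{2}M\omega(I)^2\le4\omega(I),
\end{equation}
and the claim follows by induction. It holds for $g'$ as well.

Now put $\Delta(I)=\sum_{J\subseteq I}|g_J-g'_J|^2$, with $I$ still small.
Subtracting the two versions of (\ref{iter}) and using the Cauchy--Schwarz
inequality, we get for $J\subseteq I$
\begin{equation}
|g_J-g'_J|\le|\tilde Y_J|+\sqrt{8\omega(J)\Delta(J)}+\sqrt{2\omega(J)\tilde\omega(J)} .
\end{equation}
Squaring and summing one generation at a time yields
\begin{equation}
\Delta(I)\le3\tilde\omega(I)+M\omega(I)\big(24\Delta(I)+6\tilde\omega(I)\big).
\end{equation}
Thus $|g_I-g'_I|^2\le\Delta(I)\le7\tilde\omega(I)$ for small $I$.

At most $48M\Omega$ intervals in each generation fail to be small. The
interval $[0,s]$ is the union of at most $M$ dyadic intervals and a piece of
one interval in $\mathcal D_M$. Bisect the dyadic intervals until each is
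small or lies in $\mathcal D_M$. This leaves at most $M+1+48M^2\Omega$ pieces,
which lie in disjoint dyadic intervals $I$. Each piece contributes an error
of at most $\sqrt{7\tilde\omega(I)}$. By unitarity the total error is at most
the sum of these, and the Cauchy--Schwarz inequality gives (\ref{det}).

We can now finish the proof of (\ref{half}). On the set where
$\Omega\le m^{1/6}$, equations (\ref{det}) and (\ref{Qbounds}) bound its
left-hand side by $C\kappa\ell^4m^{-1/6}\|A\|_2^2$. By Chebyshev's inequality,
the remaining set has measure at most $C\kappa\ell m^{-1/6}\|A\|_2^2$, and
there $|G-G'|^2\le4d$. Since $\ell^4m^{-1/6}\le Cm^{-1/7}$, this proves
(\ref{half}).

\section{The limit $N\to\infty$.}

\subsection{Wilson lines.}

We average (\ref{half}) over the Gaussian variable $u$ and insert the result
in (\ref{refl}). The factors of $\tau$ cancel, and we obtain
\begin{equation}
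\dist\big(U^{r,m},U^{r+1,\lfloor m/2\rfloor}\big)\le C\sqrt T\,m^{-1/14}\|A\|_2 .
\end{equation}
Let $N_r=\lfloor N/2^r\rfloor$. Since $N_j\ge2^{r-j}N_r$ for $j\le r$, the
errors of successive steps are bounded by a geometric series. For $2^r\le N$,
\begin{equation}\label{key}
\dist\big(U^{0,N},U^{r,N_r}\big)\le C\sqrt T\,N_r^{-1/14}\|A\|_2 .
\end{equation}
The mode cutoff is thus close to a sliced integral with a {\em bounded}
number of modes per slice, uniformly in $N$.

For smooth $A$, the Wong--Zakai theorem and (\ref{lip}) with $m=1$ give
\begin{equation}
\dist(U[A],U[A'])\le2\sqrt{nT}\,\|A-A'\|_2 .
\end{equation}
This defines $U[A]$ for every $A\in L^2(\TT)$ by continuity. We take a version
which is jointly measurable in the time and the path.

We claim that $U^{r,m}\to U$ as $r\to\infty$ for fixed $m$. By (\ref{lip}) it
suffices to treat smooth $A$, and by the Wong--Zakai theorem it suffices to
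compare $U^{r,m}$ with $U^{r,1}$. If the path has length $w$ in one slice,
then
\begin{equation}
G(s)=1+O(w),\qquad
G(\tau)=1-iA_j(X(0))\big(X(\tau)-X(0)\big)^j+O(w^2).
\end{equation}
The linear term is the same for both rules, and
$\langle w^4\rangle=O(\tau^2)$ for fixed $m$. So (\ref{refl}) gives
$\dist(U^{r,m},U^{r,1})=O(\sqrt\tau)$, which proves the claim.

Now fix $m_*\ge1$. For $N>m_*$ choose $r$ with $m_*/3\le N_r\le m_*$. As
$N\to\infty$, we have $r\to\infty$, while $N_r$ takes only finitely many
values. By (\ref{key}) and the claim, the upper limit of $\dist(U^{0,N},U)$
is at most $C\sqrt T m_*^{-1/14}\|A\|_2$. Since $m_*$ is arbitrary,
\begin{equation}\label{Uconv}
\lim_{N\to\infty}\dist\big(U^{0,N},U\big)=0\qquad\text{for every }A\in L^2(\TT).
\end{equation}

The same estimates give a modulus of continuity which does not depend on the
cutoff. Put $a=\|A\|_2+\|A'\|_2$ and $m_*=(a/\|A-A'\|_2)^{7/4}$. Combining
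(\ref{key}) and (\ref{lip}), or using (\ref{lip}) alone if $N\le m_*$, we find
\begin{equation}\label{holder}
\sup_N\,\dist\big(U^{0,N}[A],U^{0,N}[A']\big)\le C\sqrt T\,a^{7/8}\,\|A-A'\|_2^{1/8}.
\end{equation}

\subsection{The propagator.}

Consider two random paths $\gamma,\gamma'$ whose common starting point is
integrated over $\TT$ independently of their increments. Let $U,U'$ be their
Wilson lines and $V,V'\ge0$ their potentials, and let $\|\cdot\|_1$ be the
$L^1$ norm for this measure. Apply Duhamel's formula to (\ref{Theta}), and
split $V'$ according to whether $|V'|$ exceeds $\Lambda$. This gives
\begin{align}
\|\E-\E'\|_1\le{}&(1+2T\Lambda)\sup_t\|U(t)-U'(t)\|_1
+4\sqrt d\,T\int_{\TT}|V'|\,1_{|V'|>\Lambda}\nonumber\\
&+\int_0^T\|V(\gamma(t))-V'(\gamma'(t))\|_1dt .\label{duh}
\end{align}
Keep $V'$ fixed. The middle term is small for large $\Lambda$. Translations
are continuous in $L^1(\TT)$, so the last term tends to zero if $V\to V'$ in
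$L^1(\TT)$ and $\gamma-\gamma'\to0$ in mean square over the path and the time.

For periodic fields, define $\E$ by (\ref{Theta}) with $U=U[A]$. Mollifying
the fields and using (\ref{duh}) and (\ref{cont}), we see that (\ref{FK})
remains true. Moreover, (\ref{duh}) and (\ref{Uconv}) give
$\E[X^{0,N}]\to\E$ in $L^1(\nu)$. Therefore $e^{-TH}$ has a kernel $K$, whose
operator norm at $(x,y)$ is at most $\Gamma_T(y-x)$, and for bounded $B$
\begin{equation}\label{L1}
\lim_{N\to\infty}\int_Bdx\int_{\R^n}dy\,|K_N(x,y)-K(x,y)|=0 .
\end{equation}

For general fields, restrict them to $[-L/2,L/2)^n$ and extend periodically.
This does not change $\E[\gamma]$ for paths which stay in the cube. Each
$X^{r,m}$ is a conditional expectation of $X$. Jensen's inequality then gives
\begin{equation}\label{tight}
\av{\sup_t|X^{r,m}(t)-x|}\le C\sqrt T,\qquad
\av{\sup_t|X^{r,m}(t)-x|}_u\le|u|+C\sqrt T,
\end{equation}
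where the second average is conditioned on $X(T)-x=u$. So periodization
changes $K_N$ by $O(1/L)$ in $L^1(B\times\R^n)$, uniformly in $N$. It follows
that $K_N$ converges in this space and that the limit is the limit of the
periodized kernels. By (\ref{cont}), this is the kernel of $e^{-TH}$. Thus
(\ref{L1}) holds under (\ref{hyp}).

By the Gaussian bound, the convergence also holds in $L^1(\R^n\times B)$. For
$\psi\in C_c$, the functions $K_N\psi$ are uniformly bounded and converge in
$L^1$, hence in $L^2$. The operators $K_N$ are contractions, so they converge
strongly.

\subsection{Fixed separation and traces.}

The Gaussian bound reduces (\ref{main}) to $u$ in a bounded set. Let
$N'=\lfloor N/2\rfloor$, and let $K'_N$ be the path integral over $X^{1,N'}$.
By the Markov property at the midpoint,
\begin{equation}
K'_N(x,y)=\int K_{N',T/2}(x,z)\,K_{N',T/2}(z,y)\,dz ,
\end{equation}
where the second index denotes the time. Comparison with the composition law
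for $K$ gives
\begin{equation}
\int_B|K'_N-K|(x,x+u)\,dx\le\Gamma_{T/2}(0)
\Big[\int_{B\times\R^n}+\int_{\R^n\times(B+u)}\Big]\big|K_{N',T/2}-K_{T/2}\big| .
\end{equation}
This tends to zero by section 5.2, uniformly for bounded $u$.

It remains to compare $K_N$ with $K'_N$ at fixed $u$. By (\ref{tight}) we may
take periodic fields. Apply (\ref{duh}) to the two paths conditioned on $u$,
with $V'=V$. The first term tends to zero by (\ref{half}) with $\tau=T$ and
$m=N$. The last tends to zero by (\ref{HS}), since the law of
$\gamma-\gamma'$ does not depend on $u$. Both limits are uniform for bounded
$u$. This proves (\ref{main}).

The composition law and self-adjointness give
\begin{equation}
\int\chi^2\tr K(x,x)\,dx=\|\chi e^{-TH/2}\|_{\rm HS}^2=\Tr(\chi e^{-TH}\chi).
\end{equation}
So (\ref{trace}) is the case $u=0$ of (\ref{main}). Finally, the operator norm
of $\E[\gamma]$ is at most $\exp(-\int V_{\min}(\gamma)dt)$. By Jensen's
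inequality,
\begin{equation}
|K_N(x,x)|\le\sqrt d\;\Gamma_T(0)\,\frac1T\int_0^Tdt\,
\av{e^{-TV_{\min}(X^{0,N}(t))}}_{u=0}.
\end{equation}
If $e^{-TV_{\min}}$ is integrable, this and (\ref{tight}) show that the
contribution of large $|x|$ is small, uniformly in $N$. We may then take
$\chi=1$, and the theorem is proved.

\section{Rate of convergence and borderline cases.}

In these examples $d=1$ and $T=1$.

\subsection{Example 1.}

For periodic electromagnetic fields, $U^{0,N}(1)=e^{-i\Phi_N}$ and
$U(1)=e^{-i\Phi}$. Here $\Phi_N=\int A(X^{0,N})\cdot dX^{0,N}$, and $\Phi$ is
the Stratonovich line integral. We shall show that
\begin{equation}\label{rate}
\|\Phi-\Phi_N\|_\nu^2\asymp L^n\sum_{p\ne0}\min\Big(1,\frac{p^2}{N}\Big)
|\hat A^\perp(p)|^2 .
\end{equation}
The symbol $\asymp$ means that the ratio lies between absolute positive
constants, and $\hat A^\perp(p)$ is the part of $\hat A(p)$ orthogonal to $p$.

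The calculation leading to (\ref{Z1}) shows that $\Phi_N$ and $\Phi$ are
bounded linear maps from $L^2(\TT)$ to $L^2(\nu)$. So it suffices to treat
trigonometric polynomials. The constant and longitudinal parts of $A$
contribute terms which depend only on the endpoints, and these cancel.

For a transverse component, use the notation of section 4 with $m=N$, but
without conditioning on the endpoint. The error is
$\int(\phi_\infty-P\phi)\,dW_j$, where $\phi_\infty=e^{i\lambda W_1}$. Its
variance is
\begin{equation}
\av{\|(1-P)\phi_\infty\|^2}+\av{\|P(\phi_\infty-\phi)\|^2}.
\end{equation}
The second term is at most
$\min(4,\lambda^2\sum_{k\ge N}(k\pi)^{-2})\le C\min(1,\lambda^2/N)$. The first
is $\Tr[(1-P)\mathcal C]$, where $\mathcal C$ has kernel $e^{-b|t-s|}$ and
$b=\lambda^2/2$. Now $\mathcal C=2b(b^2-\partial_t^2)^{-1}$ with Robin boundary
conditions, so it lies between the Dirichlet and Neumann versions of this
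operator. The min-max principle gives
\begin{equation}
\sum_{k>N}\frac{2b}{b^2+k^2\pi^2}\le\Tr[(1-P)\mathcal C]
\le\sum_{k\ge N}\frac{2b}{b^2+k^2\pi^2}.
\end{equation}
Both sums are of order $\min(1,b/N)$, which proves (\ref{rate}). In
particular, for $V=0$ and $A\in H^s(\TT)$ with $0<s\le1$, the integral in
(\ref{L1}) is $O(N^{-s/2})$.

\subsection{Example 2.}

We show that the exponents in (\ref{hyp}) cannot be lowered. Let $q_1,q_2,\dots$
enumerate the rationals, and put
\begin{equation}
f(s)=\sum_j2^{-j}\,{\rm dist}(s,q_j+\mathbb Z)^{-1/2}.
\end{equation}
This function lies locally in weak $L^2$, hence in $L^p_{\rm loc}$ for all
$p<2$. Its square is not integrable on any interval. Take $n\ge2$, $V=0$ and
$A_2=f(x_1)$, with the other components zero. Then $K_N\to0$, so the limit is
not the propagator of any Hamiltonian.

To see this, let $\gamma=X^{0,N}$. The integral over the modes of $\gamma_2$
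is Gaussian. For any $k_0<N$ it gives
\begin{equation}\label{zero}
\int|K_N(x,y)|\,dy\le
\Big\langle\exp\Big[-\frac12\sum_{k=1}^{k_0}\big(e_k,f(\gamma_1)\big)^2\Big]\Big\rangle .
\end{equation}
Integrate over $x\in B$ and let $N\to\infty$. By continuity of translations in
$L^1$, the path $\gamma_1$ may be replaced by $X_1$. The occupation density of
$X_1$ is continuous, so it is bounded below on some interval. Therefore
$f(X_1(\cdot))$ almost surely lies in $L^1(0,1)$ but not in $L^2(0,1)$. The
sum in the exponent then diverges as $k_0\to\infty$, and $K_N\to0$ in
$L^1(B\times\R^n)$.

The choice $A=0$, $V=f(x_1)^2$ also obeys (\ref{zero}), by Bessel's
inequality. This potential is in $L^p_{\rm loc}$ for all $p<1$.

\subsection{Example 3.}

The lower bound on $V$ cannot simply be dropped. The collapse of smooth paths
into an attractive singularity is well known, and partial averaging
\cite{DCF,Pr} avoids it. We include the short argument for $n=3$, $A=0$,
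$V=-1/|x|$ and $N\ge3$.

With the other modes fixed, $(v^1,v^2)$ and
$(z,\dot z)=(\gamma(\frac12),\dot\gamma(\frac12))$ are related by an affine
bijection. Restrict all variables to a bounded set with $|\dot z|\le\frac16$.
Then $|\gamma(\frac12+h)|\le|z|+|h|/3$ for $|h|$ below a fixed $h_0$. Hence
$\E[\gamma]\ge{\rm const}\,|z|^{-6}$ near $z=0$, and $K_N(x,y)=\infty$ for all
$x$ and $y$.

\section{Conclusions.}

The correspondence found in \cite{SvN} between the Hamiltonian and the mode
expansion with the classical action holds without any perturbative expansion.
It holds in Yang--Mills as well as electromagnetic backgrounds, and, for $V$
bounded below, whenever test functions have finite energy. It includes the
localized traces (\ref{trace}) of the kind used in anomaly calculations.
Along the way we obtained the Feynman--Kac formula for locally square
integrable non-abelian fields. We also obtained the bound (\ref{holder}),
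which shows that smoothing the field and removing the cutoff are commuting
limits.

The reason for this stability is that cutting a slice in two changes the
space of allowed velocities very little. Each space has dimension about $m$,
but by (\ref{HS}) the squared distance between their projections is only of
order $\log m$. Time reversal then prevents the errors of many slices from
adding coherently.

We have not tried to optimize the exponents $1/14$ and $1/8$, and we have
found a sharp rate only for the abelian coupling term. We have not proved
convergence at each individual pair $(x,y)$, for which one would expect to
need conditions of Kato type as in \cite{BHL}. Real time and curved space are
not treated here.

\begin{thebibliography}{99}
\bibitem{FH} R. Feynman and A. Hibbs, `Quantum Mechanics and Path Integrals',
McGraw-Hill, New York, 1965.
\bibitem{SvN} K. Skenderis and P. van Nieuwenhuizen, `On the Hamiltonian
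approach and path integration for a point particle minimally coupled to
electromagnetism', arXiv preprint, January 1994.
\bibitem{dB} J. de Boer, B. Peeters, K. Skenderis and P. van Nieuwenhuizen,
arXiv:hep-th/9509158.
\bibitem{BSvN} F. Bastianelli, K. Schalm and P. van Nieuwenhuizen,
Phys. Rev. {\bf D58} (1998) 044002, arXiv:hep-th/9801105.
\bibitem{FV} P. Friz and N. Victoir, `Differential equations driven by
Gaussian signals II', arXiv:0711.0668.
\bibitem{CV} L. Coutin and N. Victoir, ESAIM Probab. Stat. {\bf 13} (2009) 247.
\bibitem{Ly} T. Lyons, Rev. Mat. Iberoamericana {\bf 14} (1998) 215.
\bibitem{ACM} S. Albeverio, N. Cangiotti and S. Mazzucchi, arXiv:1907.11928.
\bibitem{DCF} J. Doll, R. Coalson and D. Freeman, Phys. Rev. Lett. {\bf 55}
(1985) 1.
\bibitem{Pr} C. Predescu, J. Math. Phys. {\bf 44} (2003) 1226.
\bibitem{Si} B. Simon, J. Operator Theory {\bf 1} (1979) 37; `Functional
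Integration and Quantum Physics', Academic Press, New York, 1979.
\bibitem{BHL} K. Broderix, D. Hundertmark and H. Leschke,
Rev. Math. Phys. {\bf 12} (2000) 181, arXiv:math-ph/9808004.
\bibitem{Ma} O. Matte, arXiv:1906.07616.
\bibitem{Gu} B. G\"uneysu, J. Funct. Anal. {\bf 262} (2012) 4639,
arXiv:1109.0151.
\bibitem{Ba} K. Ball, Geom. Funct. Anal. {\bf 2} (1992) 137.
\bibitem{LZ} T. Lyons and W. Zheng, Ast\'erisque {\bf 157--158} (1988) 249.
\bibitem{FGR} F. Flandoli, M. Giaquinta, M. Gubinelli and V. Tortorelli,
arXiv:math/0211458; F. Flandoli, M. Gubinelli and F. Russo,
arXiv:math/0703100.
\bibitem{LS} H. Leinfelder and C. Simader, Math. Z. {\bf 176} (1981) 1.
\bibitem{Mo} U. Mosco, J. Funct. Anal. {\bf 123} (1994) 368.
\bibitem{IW} N. Ikeda and S. Watanabe, `Stochastic Differential Equations and
Diffusion Processes', 2nd ed., North-Holland, Amsterdam, 1989.
\end{thebibliography}
\end{document}
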